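\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[inline]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\catx}{CAT\textsubscript{x}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\setint}[2]{\{#1\!:\!#2\}}
\newcommand{\vecint}[2]{[#1\!:\!#2]}
\newcommand{\ap}{\boldsymbol{\alpha}^{(p)}}
\newcommand{\as}{\boldsymbol{\alpha}^{(s)}}
\newcommand{\bp}{\boldsymbol{\beta}^{(p)}}
\newcommand{\bs}{\boldsymbol{\beta}^{(s)}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\TR}{\mathcal{TR}}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\BR}{\mathcal{BR}}
\newcommand{\cD}{\mathcal{D}}
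\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\ul}{\underline}

\begin{document}

\title{CAT on a Tile: A Short Proof for Cyclic Codes in Private Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Hofmeister, Bitar, and Wachter-Zeh on private distributed matrix multiplication (PDMM): their construction \catx{} is a cyclic-addition degree table (CAT) with exactly $(K+1)(L+1)+(T-1)^2+\kappa+\lambda$ distinct entries. We list the underlying cyclic group, without repetition, on an L-shaped tile. The table lies on this tile except for two strips, which repeat entries that involve random masks. This one observation yields both decodability and the number of workers. It also shows that the assumption $K\geq L\geq T$ can be dropped.
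\end{abstract}

\section{Introduction}

In PDMM, a main node obtains a matrix product $\bfA\bfB$ with the help of $N$ workers, while keeping both factors secret from every coalition of $T$ workers. We consider outer product partitioning (OPP), in which $\bfA$ is cut into $K$ row blocks and $\bfB$ into $L$ column blocks. For given $K$, $L$, and $T$, the cost to be minimized is $N$.

Hofmeister, Bitar, and Wachter-Zeh~\cite{catdog} introduced CATs, which describe polynomial codes whose degrees are added modulo an integer $q$. Their main theorem~\cite[Theorem~2]{catdog} establishes the validity and the exact number of workers of an explicit family, \catx{}, which improved on earlier schemes when $T$ is small compared to $K$ and $L$. Their proof determines the lattice of all coincidences between degrees, locates its points in a box, and then applies inclusion-exclusion to the quadrants of the table.

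\emph{Contributions:}
\begin{enumerate*}
\item We prove the theorem in full, with one elementary lemma and one count in place of that analysis. No result of~\cite{catdog} is assumed.
\item We show that the theorem holds, with the same formula, for all $K,L\geq1$ and $T\geq2$.
\end{enumerate*}

\emph{Related Work:}
CATs are a cyclic variant of the degree tables of~\cite{gasp,degreetables}. They have since been carried over to grid partitioning~\cite{grid} and to quantum PDMM~\cite{quantum}. Improved integer degree tables appear in~\cite{byrne}, and a different scheme that matches \catx{} for $T=2$ appears in~\cite{functiontables}. The proof in~\cite{catdog} is the only earlier proof of the theorem that we know of.

The tile is classical, and we claim no novelty for Lemma~\ref{lem:tile}. L-shaped sets of representatives of a cyclic group are a standard tool for double-loop networks~\cite{wong,fiol}. They are the planar case of notched cubes~\cite{stein} and chairs~\cite{chairs}, and the resulting division of a cycle into arcs of two lengths is familiar from the three gap theorem~\cite{sos}. Our identities \eqref{eq:wrap1} and \eqref{eq:wrap2} correspond to the two lattice generators in~\cite{catdog}. The routine arguments for Claim~\ref{claim:units}, for the evaluation points, and for passing from a CAT to a scheme also follow~\cite{catdog}. The new step is to place the table on the tile.

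\emph{Notation:}
We write $\setint{m}{n}$ for the set of integers from $m$ to $n$, and $\vecint{m}{n}$ for the vector that lists them in order. The set of entries of a vector $\mathbf{u}$ is $\{\mathbf{u}\}$, and the sum of two sets is the set of their pairwise sums. The relation $m\perp n$ means $\gcd(m,n)=1$. The matrix $\bfV(\mathbf{u},\mathbf{v})$ has $(i,j)$th entry $u_i^{v_j}$.

\section{Motivating Example: $K=L=T=3$}

For these parameters, \catx{} with $x=1$ works modulo $q=29$ and has the addition table in Fig.~\ref{fig:example}(a). The nine bold entries are the degrees of the desired block products. Each must occur only once in the table. One worker is needed for every distinct entry.

\begin{figure}[t]
\centering\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|ccc|ccc}
$+$ & 0 & 1 & 2 & 28 & 16 & 4\\ \hline
0  & \textbf{0}  & \textbf{1}  & \textbf{2}  & 28 & 16 & 4\\
17 & \textbf{17} & \textbf{18} & \textbf{19} & 16 & 4 & 21\\
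5  & \textbf{5}  & \textbf{6}  & \textbf{7}  & 4 & 21 & 9\\ \hline
22 & 22 & 23 & 24 & 21 & 9 & 26\\
23 & 23 & 24 & 25 & 22 & 10 & 27\\
24 & 24 & 25 & 26 & 23 & 11 & 28
\end{tabular}

\smallskip (a) The table (addition modulo $29$).

\bigskip
\begin{tabular}{r|cccccc}
$j=6$ & 14 & 15 & & & &\\
5 & \ul{26} & \ul{27} & (\ul{28}) & & &\\
4 & \ul{9} & \ul{10} & \ul{11} & 12 & 13 &\\
3 & \ul{21} & \ul{22} & \ul{23} & \ul{24} & \ul{25} & (\ul{26})\\
2 & \ul{4} & \textbf{5} & \textbf{6} & \textbf{7} & 8 &\\
1 & \ul{16} & \textbf{17} & \textbf{18} & \textbf{19} & 20 &\\
0 & \ul{28} & \textbf{0} & \textbf{1} & \textbf{2} & 3 &\\ \hline
 & $i=0$ & 1 & 2 & 3 & 4 & 5
\end{tabular}

\smallskip (b) The labels $i-1+17j \bmod 29$.
\caption{\catx{} for $K=L=T=3$. In (b), desired degrees are bold, the other entries of the table are underlined, and the two points outside the tile are in parentheses.}
\label{fig:example}
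\end{figure}

\emph{The Tile:}
Label the point $(i,j)$ with $i-1+17j \bmod 29$, and consider the $5\times5$ square with a $2\times2$ square on top in Fig.~\ref{fig:example}(b). Counting upwards from $28$ runs through the rows $0,2,4,6,1,3,5$ and returns to the start. Thus, the tile shows every residue exactly once.

\emph{Decoding and Counting:}
The table occupies $9$ bold and $15$ underlined points. Only two of them lie outside the tile. Their labels, $26$ and $28$, repeat underlined labels inside it. Hence, the desired degrees are unique and $N=9+15-2=22$. The general proof is the same, with two strips in place of the two points.

\section{Problem Setting}

The main node holds blocks $\bfA_1,\dots,\bfA_K$ and $\bfB_1,\dots,\bfB_L$ over a finite field $\Fp$. It draws masks $\mathbf{R}_1,\dots,\mathbf{R}_T$ and $\mathbf{S}_1,\dots,\mathbf{S}_T$ of matching sizes, uniformly and independently of each other and of the data. Given degree vectors $\ap,\as,\bp,\bs$, it forms
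\begin{align*}
\mathbf{F}(z)&=\sum_{i=1}^{K}\bfA_i z^{\alpha^{(p)}_i}+\sum_{i=1}^{T}\mathbf{R}_i z^{\alpha^{(s)}_i},\\
\mathbf{G}(z)&=\sum_{j=1}^{L}\bfB_j z^{\beta^{(p)}_j}+\sum_{j=1}^{T}\mathbf{S}_j z^{\beta^{(s)}_j}.
\end{align*}
Worker $k\in\setint{1}{N}$ receives $\mathbf{F}(\rho_k)$ and $\mathbf{G}(\rho_k)$ for a point $\rho_k\in\Fp$ and answers with their product. The scheme is \emph{decodable} if the answers determine every $\bfA_i\bfB_j$. It is \emph{$T$-private} if what any $T$ workers receive is independent of $(\bfA,\bfB)$.

\section{Cyclic-Addition Degree Tables}

For degree vectors over $\Zq$, the four quadrants of the addition table have the entry sets
\begin{align*}
\TL&=\{\ap\}+\{\bp\}, & \TR&=\{\ap\}+\{\bs\},\\
\BL&=\{\as\}+\{\bp\}, & \BR&=\{\as\}+\{\bs\}.
\end{align*}
Let $\bgam$ list the elements of their union, each once.

\begin{definition}[CAT~\cite{catdog}]\label{def:cat}
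Vectors $\ap\in\Zq^K$, $\bp\in\Zq^L$, and $\as,\bs\in\Zq^T$ form a \emph{CAT with $N$ distinct entries} if
\begin{enumerate}[label=\Roman*)]
\item $|\TL\cup\TR\cup\BL\cup\BR|=N$;
\item $|\TL|=KL$;
\item $\TL$ is disjoint from $\TR\cup\BL\cup\BR$; and
\item every prime field $\Fp$ with $q\mid p-1$ contains distinct $q$th roots of unity $\brho=(\rho_1,\dots,\rho_N)$ for which a)~$\bfV(\brho,\bgam)$ is invertible, and b)~so is every $T\times T$ submatrix of $\bfV(\brho,\as)$ and of $\bfV(\brho,\bs)$.
\end{enumerate}
\end{definition}

The following standard fact explains these conditions. For completeness, it is proven in Appendix~\ref{app:scheme}.

\begin{theorem}[{\cite[Theorem~1]{catdog}}]\label{thm:scheme}
With the points from condition IV), a CAT with $N$ distinct entries gives a decodable and $T$-private scheme with $N$ workers.
\end{theorem}

\section{A Tile for the Family \catx{}}

We first recall the construction. Our $a$, $b$, and $t$ are called $K^\star$, $L^\star$, and $\bar T$ in~\cite{catdog}.

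\begin{construction}[\catx{}~\cite{catdog}]\label{con:catx}
Put $t=T-1\geq1$. Choose $\kappa,\lambda\geq0$ minimal such that
\[
a=K+1+\kappa \quad\text{and}\quad b=L+1+\lambda
\]
are both coprime to $t$, and put $q=ab+t^2$. Take any $x\perp q$, and let $y\in\Zq$ solve $tx+ay=0$. The degree vectors over $\Zq$ are
\begin{align*}
\ap&=y\cdot\vecint{0}{K-1}, & \as&=Ky+x\cdot\vecint{0}{t},\\
\bp&=x\cdot\vecint{0}{L-1}, & \bs&=-x+y\cdot\vecint{0}{t}.
\end{align*}
\end{construction}

The arithmetic we need is collected in a claim, proven in Appendix~\ref{app:units}.

\begin{claim}\label{claim:units}
We have $\kappa,\lambda<t$. The element $y$ exists, is unique, is coprime to $q$, and satisfies $bx=ty$ in $\Zq$.
\end{claim}

\begin{theorem}[{\cite[Theorem~2]{catdog}}]\label{thm:main}
For all $K\geq L\geq T\geq2$ and all $x\perp q$, Construction~\ref{con:catx} is a CAT with
\[
N=(K+1)(L+1)+(T-1)^2+\kappa+\lambda
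\]
distinct entries.
\end{theorem}

The proof is given in Appendix~\ref{app:main}. It uses the labeling
\[
\varphi\colon\mathbb{Z}^2\to\Zq,\qquad \varphi(i,j)=(i-1)x+jy,
\]
for which the relations $bx=ty$ and $tx+ay=0$ read
\begin{align}
\varphi(i,j)&=\varphi(i-b,\,j+t),\label{eq:wrap1}\\
\varphi(i,j)&=\varphi(i-t,\,j-a).\label{eq:wrap2}
\end{align}
We call the points with second coordinate $j$ \emph{row} $j$. The modulus $q=ab+t^2$ is the number of points in the \emph{tile}
\begin{align*}
\cD={}&\setint{0}{b-1}\times\setint{0}{a-1}\\
&\cup\ \setint{0}{t-1}\times\setint{a}{a+t-1},
\end{align*}
which has $a$ rows of length $b$ followed by $t$ rows of length $t$. Our only lemma is proven in Appendix~\ref{app:tile}.

\begin{lemma}\label{lem:tile}
The labeling $\varphi$ maps $\cD$ bijectively onto $\Zq$.
\end{lemma}

The ordering of $K$, $L$, and $T$ enters the proof at a single point. Removing it takes a few more lines, given in Appendix~\ref{app:all}.

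\begin{corollary}\label{cor:all}
The conclusion of Theorem~\ref{thm:main} holds for all $K,L\geq1$ and $T\geq2$.
\end{corollary}

\section{Comparison of the Proofs}

The proof of conditions I)--III) in~\cite{catdog} rests on four lemmas. The first translates II) and III) into boxes that must contain no solution of $ix\equiv jy \pmod q$. The second finds all solutions, by comparing the densities of two lattices. The third locates the solutions in a bounding box, in seven cases. The fourth computes $|\TR\cap\BR|$ and $|\BL\cap\BR|$, which are needed for inclusion-exclusion.

None of these steps occurs here. We never solve the congruence, since Lemma~\ref{lem:tile} obtains injectivity from surjectivity, which only requires looking at the end of each row. Conditions I)--III) then follow together, because two points of the tile never share a label. Condition IV) is the same Vandermonde argument in both proofs.

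\section{Conclusion}

The validity of \catx{} and its exact number of workers can be read off an L-shaped tile with $q$ points, for every $T\geq2$ and every partition. Whether other tiles lead to CATs with fewer entries is a natural question, which we do not address.

\begin{thebibliography}{99}
\bibitem{catdog} C.~Hofmeister, R.~Bitar, and A.~Wachter-Zeh, ``CAT and DOG: Improved codes for private distributed matrix multiplication,'' arXiv:2501.12371, 2025.
\bibitem{gasp} R.~G.~L. D'Oliveira, S.~El~Rouayheb, and D.~Karpuk, ``GASP codes for secure distributed matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, 2020.
\bibitem{degreetables} R.~G.~L. D'Oliveira, S.~El~Rouayheb, D.~Heinlein, and D.~Karpuk, ``Degree tables for secure distributed matrix multiplication,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~2, no.~3, 2021.
\bibitem{grid} C.~Hofmeister, R.~Tajeddine, A.~Wachter-Zeh, and R.~Bitar, ``On the extension of private distributed matrix multiplication schemes to the grid partition,'' arXiv:2601.17834, 2026.
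\bibitem{quantum} M.~Nomeir, A.~Aytekin, L.~Hu, and S.~Ulukus, ``Quantum private distributed matrix multiplication: Extending the classical codes and limitations,'' arXiv:2511.23406, 2025.
\bibitem{byrne} J.~Byrne, R.~G.~L. D'Oliveira, and M.~Tait, ``Improved degree tables for secure distributed matrix multiplication,'' arXiv:2609.06789, 2026.
\bibitem{functiontables} R.~G.~L. D'Oliveira, G.~Gaggero, A.~Jaramillo~Gil, H.~H. L\'opez, C.~Mart\'inez-Reyes, and D.~Vaghasiya, ``Function tables for secure distributed matrix multiplication,'' arXiv:2609.08154, 2026.
\bibitem{wong} C.~K. Wong and D.~Coppersmith, ``A combinatorial problem related to multimodule memory organizations,'' \emph{J. ACM}, vol.~21, no.~3, 1974.
\bibitem{fiol} M.~A. Fiol, J.~L.~A. Yebra, I.~Alegre, and M.~Valero, ``A discrete optimization problem in local networks and data alignment,'' \emph{IEEE Trans. Comput.}, vol.~C-36, no.~6, 1987.
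\bibitem{stein} S.~Stein, ``The notched cube tiles $\mathbb{R}^n$,'' \emph{Discrete Math.}, vol.~80, 1990.
\bibitem{chairs} S.~Buzaglo and T.~Etzion, ``Tilings with $n$-dimensional chairs and their applications to asymmetric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.
\bibitem{sos} V.~T. S\'os, ``On the distribution mod 1 of the sequence $n\alpha$,'' \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, vol.~1, 1958.
\end{thebibliography}

\appendices

\section{Proof of Theorem~\ref{thm:scheme}}\label{app:scheme}

\begin{proof}
\emph{Decodability:} Since $\rho_k^q=1$, worker $k$ answers with $\sum_{n=1}^{N}\mathbf{H}_n\rho_k^{\gamma_n}$, where $\mathbf{H}_n$ is the sum of the products whose cell in the table contains $\gamma_n$. By IV)~a), the answers determine all $\mathbf{H}_n$. By II) and III), each $\bfA_i\bfB_j$ is one of them.

\emph{Privacy:} Fix $\bfA$, $\bfB$, and $T$ workers. By IV)~b), the map from the $2T$ masks to the $2T$ matrices that these workers receive is an affine bijection. The received matrices are therefore jointly uniform, whatever $\bfA$ and $\bfB$ are.
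\end{proof}

\section{Proof of Claim~\ref{claim:units}}\label{app:units}

\begin{proof}
Among any $t$ consecutive integers, one is congruent to $1$ modulo $t$, so $\kappa,\lambda<t$. We have $\gcd(a,q)=\gcd(a,t^2)=1$ and $\gcd(t,q)=\gcd(t,ab)=1$. Hence, $y=-a^{-1}tx$ is the unique solution, and it is a unit of $\Zq$. Finally, $a(bx-ty)=(ab+t^2)x=0$ in $\Zq$, and $a$ can be cancelled.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
\emph{I), II), and III):} Adding the degree vectors gives
\begin{align*}
\TL&=\varphi\bigl(\setint{1}{L}\times\setint{0}{K-1}\bigr),\\
\TR&=\varphi\bigl(\{0\}\times\setint{0}{K+t-1}\bigr),\\
\BL&=\varphi\bigl(\setint{1}{L+t}\times\{K\}\bigr),\\
\BR&=\varphi\bigl(\setint{0}{t}\times\setint{K}{K+t}\bigr).
\end{align*}
Let $\cP$ be the first of these rectangles, and let $\cM$ be the union of the other three. Row by row, $\cM$ consists of the points $(i,j)$ with
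\[
\begin{array}{ll}
i=0 & \text{for } 0\leq j<K,\\
0\leq i\leq L+t & \text{for } j=K,\\
0\leq i\leq t & \text{for } K<j\leq K+t.
\end{array}
\]
Thus, $\cP\cap\cM=\emptyset$ and $|\cM|=K+(L+t+1)+t(t+1)$. Also, $\cP\subseteq\cD$ because $L<b$ and $K<a$.

Since $t<L<b$, the points of $\cM$ outside $\cD$ form just two strips:
\begin{itemize}
\item The $t-\lambda$ points $(i,K)$ with $b\leq i\leq L+t$. By \eqref{eq:wrap1}, such a point has the label of $(i-b,K+t)$. This lies in $\cM\cap\cD$, because $0\leq i-b<t$ and $a\leq K+t<a+t$.
\item The $t-\kappa$ points $(t,j)$ with $a\leq j\leq K+t$. By \eqref{eq:wrap2}, such a point has the label of $(0,j-a)$. This lies in $\cM\cap\cD$, because $0\leq j-a<t$.
\end{itemize}
Deleting the strips therefore loses no label, so
\[
\TL=\varphi(\cP),\qquad \TR\cup\BL\cup\BR=\varphi(\cM\cap\cD).
\]
The sets $\cP$ and $\cM\cap\cD$ are disjoint subsets of $\cD$, on which $\varphi$ is injective by Lemma~\ref{lem:tile}. This proves II) and III), and it proves I) with
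\begin{align*}
N&=KL+|\cM|-(t-\lambda)-(t-\kappa)\\
&=(K+1)(L+1)+t^2+\kappa+\lambda.
\end{align*}

\emph{IV):} Since $q\mid p-1$, there is an $\omega\in\Fp$ of order $q$. Put $\rho_k=\omega^{k-1}$. These points are distinct, as $N\leq q$. The matrix $\bfV(\brho,\bgam)$ has entries $(\omega^{\gamma_n})^{k-1}$, so it is a Vandermonde matrix in the distinct elements $\omega^{\gamma_n}$. This gives a).

Both $\as$ and $\bs$ have the form $c+d\cdot\vecint{0}{t}$ with $d\in\{x,y\}$, so $d\perp q$. Row $k$ of the corresponding matrix is $\rho_k^c\,(1,\rho_k^d,\dots,\rho_k^{td})$, and the elements $\rho_k^d$ are distinct because $\omega^d$ has order $q$. Up to non-zero row factors, any $T$ rows thus form an invertible Vandermonde matrix. This gives b).
\end{proof}

\section{Proof of Lemma~\ref{lem:tile}}\label{app:tile}

\begin{proof}
Adding $x$ to a label corresponds to one step to the right. A step from a point of $\cD$ leaves $\cD$ only at the end of a row. By \eqref{eq:wrap1} and \eqref{eq:wrap2}, the label reached there is
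\begin{align*}
\varphi(b,j)&=\varphi(0,j+t) &&\text{if } 0\leq j<a,\\
\varphi(t,j)&=\varphi(0,j-a) &&\text{if } a\leq j<a+t,
\end{align*}
which is the first label of another row of $\cD$. So the non-empty set $\varphi(\cD)$ is closed under adding $x$. Since $x\perp q$, it is all of $\Zq$. Since $|\cD|=q$, the map is bijective.
\end{proof}

\section{Proof of Corollary~\ref{cor:all}}\label{app:all}

\begin{proof}
The ordering of $K$, $L$, and $T$ was used only for the inequality $t<b$ in Appendix~\ref{app:main}. If $t\geq b$, then $\cM\setminus\cD$ consists of the same two strips, which are deleted as before, and the rectangle $\cE=\setint{b}{t}\times\setint{K+1}{a-1}$.

By \eqref{eq:wrap1}, the translate $\cE'=\cE+(-b,t)$ carries the same labels as $\cE$. Its points $(i,j)$ satisfy $0\leq i<t$ and $a\leq K+t<j<a+t$. So $\cE'$ lies in $\cD$ and, being above row $K+t$, is disjoint from $\cP$ and $\cM$. The proof now goes through with $(\cM\cap\cD)\cup\cE'$ in place of $\cM\cap\cD$, since this set again has $|\cM|-(t-\lambda)-(t-\kappa)$ points.
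\end{proof}

\end{document}
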